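\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\0}{{\bf 0}}
\def\H{\mathbb H}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{A direct construction of non-proper complete minimal disks
  embedded in $\H^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Rodr\'\i guez and Tinaglia found a large family of complete embedded
  minimal disks in $\H^2\times\R$ that are not proper, are periodic
  under a vertical translation and a screw motion, and have finite
  total curvature in the quotient. Their proof depends on the
  Jenkins-Serrin theorem for unbounded domains. We obtain the whole
  family from compact Plateau disks, without any Jenkins-Serrin
  theorem. The Gauss-Bonnet formula, which is needed anyway for the
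  total curvature, also bounds the height of these disks, and this
  makes them converge.
\end{abstract}

\noindent{\it Mathematics Subject Classification:} Primary 53A10,
Secondary 49Q05

\section{Introduction}

In $\R^3$, mild hypotheses force a complete embedded minimal surface
to be proper. Colding and Minicozzi~\cite{cm} proved this for surfaces
of finite topology, in their work on the Calabi-Yau conjectures. Meeks
and Rosenberg~\cite{mr} proved it for surfaces of finite total
curvature in the quotient by a translation or a screw motion. The
first result fails in $\H^3$, by an example of Coskunuzer~\cite{cos}.
Both fail in $\H^2\times\R$, as shown by the helicoidal-Scherk
examples of Rodr\'\i guez and Tinaglia~\cite{rt}. This note gives a
simpler proof that all of these examples exist.

Each example is generated by reflections from a minimal graph with
infinite boundary values over an unbounded polygon, and the difficulty
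is to produce that graph. In~\cite{rt} it is supplied by a theorem of
Mazet, Rodr\'\i guez and Rosenberg~\cite[Theorem 4.9]{mrr}. The proof
of that theorem, like those of its relatives~\cite{js,nr,cr,dmn},
studies the set where a sequence of graphs might diverge. One
determines the structure of this set, computes limits of fluxes along
it, and reaches a contradiction. The total curvature is bounded
afterwards, by a separate argument.

We reverse the order. The approximating graphs are bounded by
right-angled geodesic polygons, so their total curvature is known from
the start. Every level curve below a given point of the graph uses up
a definite amount of this curvature, and so the point cannot be very
high. The resulting inequality~\eqref{height} replaces the entire
analysis of divergence. Apart from it we need only classical facts
about bounded graphs over bounded convex polygons.

The examples, and their assembly by reflections, are due to
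Rodr\'\i guez and Tinaglia. Truncating the boundary values and
comparing flux with length go back to Jenkins and Serrin~\cite{js},
and working with perimeters of level sets is in the spirit of the
variational approach described in~\cite{g}. The use of Gauss-Bonnet on
compact approximations is due to Collin and Rosenberg~\cite{cr}. They
also observed that only alternating inscribed polygons need to be
tested and that, when there is a single infinite side, an explicit
graph of Abresch and Sa~Earp serves as an upper barrier. What appears
to be new here is the estimate~\eqref{height}.

Section~\ref{sec:main} states and proves the main result of~\cite{rt}.
Section~\ref{sec:inf} shows that the same proof gives its parabolic
counterpart. We do not discuss the further, proper, examples
of~\cite{rt}, which have boundary data on arcs at infinity.

\section{Helicoidal-Scherk examples}
\label{sec:main}

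We identify $\H^2$ with the unit disk with the metric
$4|dz|^2/(1-|z|^2)^2$. Its origin is $\0$, its distance is $d$, and
$\overline{pq}$ is the geodesic from $p$ to $q$. The height function on
$\H^2\times\R$ is $t$.

Fix $h>0$, integers $n\geq1$ and $k\geq0$, and distinct points
\[
q_0=1,\quad q_1,\ \dots,\ q_k,\quad q_{k+1}=e^{i\frac{\pi}{2n}},
\]
in this order on the short arc of the unit circle from $q_0$ to
$q_{k+1}$. Let $\Omega$ be the open geodesic polygon with vertices
$\0,q_0,\dots,q_{k+1}$. Call its {\em ideal sides}
$\overline{q_iq_{i+1}}$ alternately positive and negative.

Any $m\geq2$ sides of the same sign are alternate sides of an ideal
$2m$-gon, their convex hull. We call $\Omega$ {\em admissible} if, for
every such choice,
\begin{equation}\label{adm}
  \sum_{\text{chosen sides }\overline{qq'}}\log|q-q'|\ <
  \sum_{\text{other sides }\overline{qq'}\text{ of the hull}}\log|q-q'|.
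\end{equation}
Every domain used in~\cite{rt} is admissible. Indeed, the
Jenkins-Serrin condition assumed there says that, after small
horodisks at the ideal vertices are removed, the sides of either sign
make up less than half the perimeter of any inscribed polygon. The
truncated length of $\overline{qq'}$ is $2\log|q-q'|+c_q+c_{q'}$, where
$c_q$ depends only on the horodisk at $q$. For the $2m$-gon these
constants cancel, leaving~\eqref{adm}.

There is no condition when $k\leq1$; the triangle, $k=0$, gives the
surfaces $M_{n,h}$ of~\cite{rt}. For any $k$, condition~\eqref{adm} is
open and holds for equally spaced points. Counting $h$, there is
therefore a $(k+1)$-parameter family for each $n$ and $k$. Put
\[
S(z,t)=(e^{i\frac\pi n}z,\,t+2h),\qquad V(z,t)=(z,\,t+2nh),\qquad
T=V^2=S^{2n}.
\]

\begin{theorem}[Rodr\'\i guez and Tinaglia]
  If $\Omega$ is admissible, there is a minimal graph over $\Omega$
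  with boundary values $0$ on $\overline{\0q_0}$, $h$ on
  $\overline{\0q_{k+1}}$, $+\infty$ on the positive sides and
  $-\infty$ on the negative sides. It extends by reflections to a
  complete embedded minimal disk $M\subset\H^2\times\R$ with the
  following properties.
  \begin{enumerate}
  \item $M$ is invariant under the screw motion $S$ and the vertical
    translations $T$ and $V$. The quotient $M/V$ is non-orientable.
  \item The total curvature $\int|K|$ is at most $4(k+1)\pi$ on $M/S$
    and at most $8n(k+1)\pi$ on $M/T$.
  \item $M$ is not proper: $\overline M\setminus M$ consists of
    $4n(k+1)$ vertical planes.
  \end{enumerate}
\end{theorem}

We use three classical facts. Let $D\subset\H^2$ be a bounded open
convex geodesic polygon, with boundary data that are smooth on each
closed side. Let $\Gamma$ be the Jordan curve formed by the graph of
the data and vertical segments over the vertices where they jump.

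\begin{itemize}
\item[(A)] {\em Plateau and Rad\'o.} $\Gamma$ bounds an embedded
  least-area disk whose interior is a minimal graph over $D$.
  See~\cite{my,nr} and~\cite[Section 4 and Appendix]{st2}.

\item[(B)] {\em Comparison and compactness.} If two bounded minimal
  graphs over $D$ are continuous up to the open sides and ordered
  there, they are ordered in $D$. On any domain, a locally uniformly
  bounded sequence of minimal graphs has a subsequence converging
  smoothly on compact sets. See~\cite{nr} and~\cite[Section 2]{mrr}.

\item[(C)] {\em Schwarz reflection.} The disk in (A) is continued
  smoothly across any horizontal or vertical geodesic edge of $\Gamma$
  by the half-turn about that edge, and across a horizontal edge it
  continues as a graph. See~\cite[Proposition 3.4]{st1}
  and~\cite[Section 4]{st2}. If a horizontal and a vertical edge meet
  over a vertex of $D$ of angle at most $\pi/2$, the four resulting
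  copies form a smooth embedded surface near the corner. (They lie
  over non-overlapping wedges, so they form an embedded punctured disk
  of finite area, and the puncture is removable
  by~\cite[Proposition 1]{cs}; compare~\cite[Section 2.2]{mt}.)
\end{itemize}

\paragraph{Compact disks and their height.}
Let $r_j=1-1/j$ and let $D_j$ be the polygon with vertices
$\0,r_jq_0,\dots,r_jq_{k+1}$. Its sides converge to those of $\Omega$
and inherit their signs. Its angles at the points $r_jq_i$ tend to
zero. Since $\sinh\frac12d(rq,rq')=r|q-q'|/(1-r^2)$, we have
\[
d(r_jq,r_jq')=2\log|q-q'|+2\log\frac{2r_j}{1-r_j^2}+o(1).
\]
Hence, by~\eqref{adm}, there is $\delta>0$ such that for all large $j$:
\begin{itemize}
\item[($*$)] $D_j$ is convex with all angles at most $\pi/2$, and any
  $m\geq2$ of its sides of the same sign have total length at least
  $\delta$ less than that of the other $m$ sides of their convex hull.
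\end{itemize}
We consider only such $j$, with $j>h$. Let $\Sigma_j$ be the disk given
by (A) for the data $0$ on $\overline{\0\,r_jq_0}$, $h$ on
$\overline{\0\,r_jq_{k+1}}$, $j$ on the positive sides and $-j$ on the
negative sides. Its interior is the graph of a function $u_j$ on $D_j$.

By (C), $\Sigma_j$ is smooth up to its boundary, which is a geodesic
polygon with $2(k+3)$ right angles. Write $\nabla$ for the gradient on
$\Sigma_j$. The ambient sectional curvature of a tangent plane of
$\Sigma_j$ is $-(1-|\nabla t|^2)$, so the Gauss equation gives
$K\leq-(1-|\nabla t|^2)\leq0$. By Gauss-Bonnet,
\begin{equation}\label{gb}
  \int_{\Sigma_j}(1-|\nabla t|^2)\ \leq\ \int_{\Sigma_j}|K|
  \ =\ 2(k+3)\frac\pi2-2\pi\ =\ (k+1)\pi.
\end{equation}

\begin{lemma}
  Let $A_j$ be the union of the positive sides of $D_j$. For
  $x\in D_j$,
  \begin{equation}\label{height}
    u_j(x)\ \leq\ h+\frac{(k+1)\pi}{\varepsilon},\qquad\text{where }\
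    \varepsilon=\min\{\delta,\ 2\log\cosh d(x,A_j)\}.
  \end{equation}
  The same holds for $-u_j$ and the negative sides. (The distance to
  the empty set is $\infty$.)
\end{lemma}

\begin{proof}
  We may assume $u_j(x)>h$. Let $c\in(h,u_j(x))$ be a regular value of
  $t$ on $\Sigma_j$, and let $U$ be the component of
  $\Sigma_j\cap\{t\geq c\}$ containing $(x,u_j(x))$. The part of
  $\partial\Sigma_j$ in $\{t\geq c\}$ consists of one arch over each
  positive side, made of a horizontal edge and two vertical segments.
  Since $t$ is harmonic on the disk $\Sigma_j$, it has no closed level
  curve. So $U$ is a disk whose boundary consists alternately of
  $m\geq1$ arches, over sides $a_1,\dots,a_m$, and $m$ level arcs. Let
  $\Lambda$ be the union of these arcs, and let $\alpha$ be the total
  length of $a_1,\dots,a_m$. We claim that
  \begin{equation}\label{gap}
    \int_\Lambda|\nabla t|\leq\alpha\qquad\text{and}\qquad
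    \operatorname{length}(\Lambda)\geq\alpha+\varepsilon.
  \end{equation}

  The outer conormal derivative of $t$ has integral zero over
  $\partial U$. It equals $-|\nabla t|$ on $\Lambda$, vanishes on the
  vertical segments, and is at most $1$ on the horizontal edges. This
  proves the first inequality.

  For the second, view $\Lambda$ in $\H^2$. If $m\geq2$, its arcs join
  the end of each $a_i$ to the beginning of the next in cyclic order,
  and ($*$) applies. If $m=1$, then $\Lambda\cup a_1$ is a Jordan curve
  around $x$. As $d(\cdot,a_1)$ is convex, some $y\in\Lambda$ has
  $s=d(y,a_1)\geq d(x,a_1)$. The angles of $D_j$ are at most $\pi/2$,
  so the perpendicular from $y$ lands on $a_1$ and divides it into
  parts of lengths $b_1,b_2$. The distances $d_1,d_2$ from $y$ to the
  ends of $a_1$ satisfy $\cosh d_i=\cosh b_i\cosh s$. Since $\log\cosh$
  is $1$-Lipschitz, $d_i\geq b_i+\log\cosh s$. Thus
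  $\operatorname{length}(\Lambda)\geq d_1+d_2\geq\alpha+\varepsilon$,
  proving~\eqref{gap}.

  By~\eqref{gap} and Sard's theorem,
  $\int_{\{t=c\}}(1-|\nabla t|)\geq\varepsilon$ for almost every $c$ in
  $(h,u_j(x))$. Integrating in $c$, the coarea formula and~\eqref{gb}
  give
  \[
  \varepsilon\,(u_j(x)-h)\ \leq\ \int_{\Sigma_j}(1-|\nabla t|)\,|\nabla t|
  \ \leq\ \int_{\Sigma_j}(1-|\nabla t|^2)\ \leq\ (k+1)\pi.
  \]
  The same argument applies to $-u_j$, whose boundary values are $j$ on
  the negative sides and at most $h$ on the others.
\end{proof}

\paragraph{The fundamental piece.}
By the Lemma, for large $j$ the $u_j$ are uniformly bounded above near
any point of $\H^2$ not on a positive side of $\Omega$, and uniformly
bounded below near any point not on a negative side. Extend $u_j$ by
reflection across the two sides through $\0$. By (B), a subsequence
converges to a minimal graph $u$ over $\Omega$, which extends smoothly
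across the open rays $\overline{\0q_0}$ and $\overline{\0q_{k+1}}$ and
equals $0$ and $h$ on them.

Let $p$ lie on a positive side, and let $\Delta\subset\Omega$ be a small
triangle whose base is a segment of that side centred at $p$. Choose
isometries $g_j\to\mathrm{id}$ of $\H^2$ that move $\Delta$ into $D_j$
and its base into the corresponding side of $D_j$. For large $j$ we have
$u_j\circ g_j\geq-C$ on $\Delta$, with $C$ independent of $j$. Let $v_N$
be the minimal graph over $\Delta$ with data $N$ on the base and $-C$ on
the other sides. By comparison, $u_j\circ g_j\geq v_N$ for large $j$,
so $u\geq v_N$. As $N$ is arbitrary, $u(x)\to+\infty$ when $x\to p$. In
the same way $u\to-\infty$ at the negative sides.

Let $\Sigma$ be the graph of $u$ together with the three edges
\[
\{\0\}\times[0,h],\qquad \overline{\0q_0}\times\{0\},\qquad
\overline{\0q_{k+1}}\times\{h\}.
\]
Over the triangle with vertices $\0,\frac12q_0,\frac12q_{k+1}$, the
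function $u$ is bounded and has smooth data on each closed side. By
comparison, this part of $\Sigma$ is the disk given by (A). Hence (C)
applies along the three edges and at the two corners of $\Sigma$, and
$\Sigma$ is closed in $\H^2\times\R$. Fatou's lemma and~\eqref{gb} give
\begin{equation}\label{tc}
  \int_\Sigma|K|\leq(k+1)\pi.
\end{equation}

\paragraph{The reflected surface.}
The half-turns about the three edges are
\[
\sigma_0(z,t)=(-z,t),\quad \sigma_1(z,t)=(\bar z,-t),\quad
\sigma_2(z,t)=(e^{i\frac\pi n}\bar z,\,2h-t).
\]
Let $G$ be the group they generate and let $M=\bigcup_{g\in G}g\Sigma$.
Then $M$ is invariant under $S=\sigma_2\sigma_1$ and $V=\sigma_0S^n$.
Each element of $G$ is uniquely of the form $S^l\sigma_1^a\sigma_0^b$,
with $l\in\Z$ and $a,b\in\{0,1\}$. So $M/S$ consists of $4$ copies of
$\Sigma$ and $M/T$ of $8n$ copies, and~\eqref{tc} gives the bounds on
the total curvature.

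To see that $M$ is embedded, note that $G$ acts on $\H^2$ as the
dihedral group of the sector $0\leq\arg z\leq\frac\pi{2n}$, and that the
elements acting trivially are the powers of $V$. Since $\Sigma$ has at
most one point over each $z\neq\0$, its translates $V^l\Sigma$ are
disjoint away from the axis $\{\0\}\times\R$. On the axis, $\sigma_0$
acts trivially and $\sigma_1,\sigma_2$ act as the reflections in the
ends of $[0,h]$. Consequently, a point of $\Sigma$ lies in $g\Sigma$
only if $g$ belongs to the group generated by the half-turns about the
edges through that point. These are exactly the copies that (C) joins
into one smooth sheet.

Let $P$ be the open ideal polygon formed by the $4n$ images of $\Omega$,
the rays between them and $\0$. The copies of $\Sigma$ are locally finite
in $P\times\R$, because $u$ is locally bounded away from the ideal
sides. Thus $M$ is a smooth minimal surface without boundary, properly
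embedded in $P\times\R$.

The copies $g\Sigma$ with $g\in\langle\sigma_1,\sigma_2\rangle$ form an
infinite chain, each glued to the next along a ray. Their union is
simply connected and bounded by the axis, and $M$ is its double. So $M$
is an open disk. Each $\sigma_i$ acts on $M$ as a reflection in a curve
and $V$ is a product of $2n+1$ of them, so $M/V$ is non-orientable.

A path of finite length in $M$ has a limit $(p,t)$ in $\H^2\times\R$. If
$p$ were in $\partial P$, the path would eventually avoid all edges and
stay in one copy of $\Sigma$. This is impossible, because that copy is
closed and has no point over $\partial P$. Hence $p\in P$ and the path
converges in $M$. So $M$ is complete.

Finally, let $p$ lie on an ideal side of $\Omega$. Along a segment in
$\Omega$ ending at $p$, the function $u$ is continuous and diverges, so
it takes every value modulo $2nh$ arbitrarily close to $p$. Since $M$ is
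invariant under $V$, its closure contains $\{p\}\times\R$. Therefore
$\overline M\setminus M=\partial P\times\R$, a union of $4n(k+1)$
vertical planes, and $M$ is not proper. This proves the Theorem.\qed

\section{Helicoidal-Scherk examples with axis at infinity}
\label{sec:inf}

Now let $\Omega$ be an ideal polygon with cyclically ordered vertices
$p_0,q_0,\dots,q_{k+1}$, whose sides $\overline{q_iq_{i+1}}$ have
alternating signs and satisfy~\eqref{adm}. Replace the vertex $\0$ of
$D_j$ by $r_jp_0$. Then ($*$), \eqref{gb}, the Lemma and the passage to
the limit hold with the same proofs. They give a minimal graph over
$\Omega$ satisfying~\eqref{tc}, with values $0$ on $\overline{p_0q_0}$,
$h$ on $\overline{p_0q_{k+1}}$ and $\pm\infty$ on the other sides.

In the half-plane model with $p_0=\infty$, the two sides through $p_0$
bound a vertical strip containing $\Omega$, and the reflected strips
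tile $\H^2$. The half-turns about the two horizontal edges therefore
extend the graph to a properly embedded minimal graph. It is invariant
under their product, a parabolic screw motion, and its total curvature
in the quotient is at most $2(k+1)\pi$. This recovers the examples
of~\cite[Section 4]{rt}.

\end{document}
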